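# SHARP BOUNDS FOR ENTROPY PENALIZATION IN CONVEX HULLS

Claude

*Autonomous unpublished manuscript*

Suppose that $Y$ is to be predicted from $X$ by a mixture $f_\lambda=\sum_{j=1}^N\lambda_jh_j$ of bounded functions. Let $\hat\lambda^\varepsilon$ minimize, over the simplex, the empirical risk of $n$ observations plus $\varepsilon\sum_j\lambda_j\log\lambda_j$, and let $\lambda^\varepsilon$ solve the same problem for the true risk. For a smooth, strongly convex loss and $\varepsilon\ge n^{-1/2}$, we prove that
$$\|f_{\hat\lambda^\varepsilon}-f_{\lambda^\varepsilon}\|_{L_2}^2+\varepsilon K(\hat\lambda^\varepsilon,\lambda^\varepsilon)\le C\,\frac{d_\varepsilon+t}{n}$$
with probability at least $1-e^{-t}$. Here $K$ is the symmetrized Kullback–Leibler divergence and $d_\varepsilon$ is the effective dimension of the dictionary weighted by $\lambda^\varepsilon$. Neither the constant nor the condition on $\varepsilon$ involves $N$. This strengthens the sparsity bounds of Koltchinskii (2009), and the threshold $n^{-1/2}$ cannot be lowered. If the noise is nondegenerate and the loss has a Lipschitz second derivative, we also determine the expectation of the left-hand side up to a factor $1+O((n\varepsilon^2)^{-1/6})$, uniformly over all dictionaries and all $\varepsilon \le 1$. The method also gives oracle inequalities with leading constant one, and the upper bound extends to density estimation and to infinite dictionaries.

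## 1. Introduction

We observe independent pairs $(X_1,Y_1),\dots,(X_n,Y_n)$ in a measurable space $S\times T$, each distributed as $(X,Y)$. Write $P$ for their common law, $\Pi$ for the law of $X$ and $P_n$ for the empirical measure. The norm of $L_2(\Pi)$ is denoted by $\|\cdot\|$. Given a loss $\ell:T\times\mathbb R\to\mathbb R_+$, put $(\ell\bullet f)(x,y):=\ell(y,f(x))$. The excess risk of $f$ is $\mathcal E(f):=P(\ell\bullet f)-\inf_gP(\ell\bullet g)$.

Fix measurable functions $h_1,\dots,h_N:S\to[-1,1]$ with $N\ge2$, and let $\Lambda$ be the probability simplex in $\mathbb R^N$. We use the notation
$$f_\lambda:=\sum_j\lambda_jh_j,\qquad \lambda(J):=\sum_{j\in J}\lambda_j,\qquad K(\lambda|\nu):=\sum_j\lambda_j\log\frac{\lambda_j}{\nu_j},$$
and $K(\lambda,\nu):=K(\lambda|\nu)+K(\nu|\lambda)$. For $\varepsilon>0$, the entropy penalized estimator and its population counterpart are
$$\hat\lambda^\varepsilon:=\operatorname*{argmin}_{\lambda\in\Lambda}\Big[P_n(\ell\bullet f_\lambda)+\varepsilon\sum_j\lambda_j\log\lambda_j\Big],\tag{1.1}$$
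$$\lambda^\varepsilon:=\operatorname*{argmin}_{\lambda\in\Lambda}\Big[P(\ell\bullet f_\lambda)+\varepsilon\sum_j\lambda_j\log\lambda_j\Big].\tag{1.2}$$
Our subject is the random error
$$\mathcal D:=\|f_{\hat\lambda^\varepsilon}-f_{\lambda^\varepsilon}\|^2+\varepsilon K(\hat\lambda^\varepsilon,\lambda^\varepsilon).$$

The main theorem of Koltchinskii (2009, Theorem 2) bounds $\mathcal D$ in terms of the approximate sparsity of $\lambda^\varepsilon$. Let $t\ge\log N$, let $\varepsilon\ge D\sqrt{t/n}$ with $D$ a large constant, and let $N$ be at least a positive power of $\log n$. Then, for each $J\subset\{1,\dots,N\}$ and each subspace $L\subset L_2(\Pi)$, with probability at least $1-e^{-t}$,
$$\mathcal D\le C\Big[\frac{\dim L+t}{n}+\Big(\lambda^\varepsilon(J^c)+\max_{j\in J}\|P_{L^\perp}h_j\|\Big)\sqrt{\frac tn}+\frac{U(L)\log N}{n}\Big].\tag{1.3}$$
Here $P_{L^\perp}$ is the projector onto the orthogonal complement of $L$, and $U(L):=1+\sup\{\|f\|_\infty:f\in L,\ \|f\|=1\}$.

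We show that for all $\varepsilon\ge n^{-1/2}$ and $t>0$, with probability at least $1-e^{-t}$,
$$\mathcal D\le C\inf_{J,L}\Big[\frac{\dim L+t}{n}+\Big(\lambda^\varepsilon(J^c)+\sum_{j\in J}\lambda^\varepsilon_j\|P_{L^\perp}h_j\|^2\Big)\frac1{n\varepsilon}\Big].\tag{1.4}$$
Thus $N$ and $U(L)$ disappear, and the worst approximation error is replaced by an average *squared* error. In the range where (1.3) applies, the factor $1/(n\varepsilon)$ is also at least $t$ times smaller than $\sqrt{t/n}$.

Behind (1.4) is a single spectral quantity, the effective dimension (Theorem 1). Our second main result shows that this quantity gives the true size of the error. Under mild additional assumptions, we compute $\mathbb E\mathcal D$, including its leading constant, as soon as $n\varepsilon^2$ is large (Theorem 2 and Corollary 2). No relation between $N$ and $n$ and no condition on the Gram matrix is needed. When $n\varepsilon^2$ is small, (1.4) fails (Proposition 1). Finally, we reduce the leading constant in the oracle inequality of Koltchinskii (2009, Corollary 1) from 4 to 1 and allow every $\varepsilon>0$ (Theorem 3).

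Bounds of the type (1.3) were developed further for infinite dictionaries by Koltchinskii and Minsker (2010); see also Koltchinskii (2011a). Analogues for von Neumann entropy appear in Koltchinskii (2011b) and Koltchinskii and Xia (2015). The estimator (1.1) has recently been studied as the long-time limit of mean-field Langevin dynamics. In that literature, Aminian, Cohen and Szpruch (2023) bound the generalization error by $O(1/n)$ at a fixed level of regularization, and Shang, Wakayama, Lecué and Suzuki (2026) obtain nearly minimax rates in Gaussian index models. For quadratic penalties, the role of the effective dimension is well understood [Zhang (2005), Caponnetto and De Vito (2007), Spokoiny (2017)]. We know of no earlier bound of the form (1.4) for the entropy penalty, and of no matching lower bound valid for every dictionary.

Several ingredients of the proofs are borrowed. We start from the first-order conditions, as in Koltchinskii (2009). Using the population solution as a reference measure is the localization idea of Catoni (2004); see Mourtada, Vaškevičius and Zhivotovskiy (2023) for its use in aggregation. Symmetrization with a negative quadratic term is due to Liang, Rakhlin and Sridharan (2015), and our concentration argument adapts one of Kanade, Rebeschini and Vaškevičius (2024). The proof of Theorem 2 uses a random walk whose coordinates are frozen when they reach a barrier, a device familiar from discrepancy theory [Lovett and Meka (2015)].

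## 2. Main results

### 2.1. Assumptions on the loss

Derivatives of $\ell$ are taken in its second argument. Throughout, we assume that there are constants $0<\tau\le1\le\beta$ such that
$$\ell\le\beta,\qquad|\ell'|\le\beta,\qquad\tau\le\ell''\le\beta\qquad\text{on }T\times[-1,1].\tag{2.1}$$
This follows from the assumptions of Koltchinskii (2009). In Section 2.3, and only there, we also require
$$|\ell''(y,u)-\ell''(y,v)|\le\beta|u-v|,\qquad y\in T,\quad u,v\in[-1,1].\tag{2.2}$$
The quadratic loss with bounded response, the logit loss and the exponential loss satisfy both conditions. Unless stated otherwise, $C$ and $D$ depend only on $\tau$ and $\beta$. The value of $C$ may change from line to line.

### 2.2. Effective dimension and sparsity bounds

For $\lambda\in\Lambda$, define
$$\varphi_\lambda(x):=\big(\sqrt{\lambda_j}\,(h_j(x)-f_\lambda(x))\big)_{j=1}^N,\qquad\Sigma_\lambda:=\mathbb E\,\varphi_\lambda(X)\varphi_\lambda(X)^\top.$$
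The Euclidean norm of $\varphi_\lambda(x)$ is at most 1. The *effective dimension* of $\lambda$ at scale $\eta>0$ is
$$d_\eta(\lambda):=\operatorname{tr}\big(\Sigma_\lambda(\Sigma_\lambda+\eta)^{-1}\big).$$
It is nonincreasing in $\eta$, and $d_{\eta/c}\le c\,d_\eta$ for $c\ge1$. For every finite-dimensional subspace $L\subset L_2(\Pi)$,
$$d_\eta(\lambda)\le\dim L+\frac1\eta\sum_j\lambda_j\|P_{L^\perp}h_j\|^2.\tag{2.3}$$
To see this, note that $\Sigma_\lambda$ has the same nonzero eigenvalues as the covariance operator $\mathcal C:=\sum_j\lambda_j(h_j-f_\lambda)\otimes(h_j-f_\lambda)$ on $L_2(\Pi)$. Compute the trace of $\mathcal C(\mathcal C+\eta)^{-1}$ separately on $L$ and on $L^\perp$. On $L$, bound this operator by the identity. On $L^\perp$, bound it by $\mathcal C/\eta\preceq\eta^{-1}\sum_j\lambda_jh_j\otimes h_j$.

In particular, $d_\eta(\lambda)$ is at most $1/\eta$ and at most the cardinality of $\operatorname{supp}\lambda$.

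**THEOREM 1.** *There are constants $C,D$ with the following property. Let $\varepsilon>0$ and $\Gamma:=\exp\{D/(n\varepsilon^2)\}$. Then*
$$\mathbb E\mathcal D\le C\,\frac{d_{\varepsilon/\Gamma}(\lambda^\varepsilon)}n,$$
*and, for every $t>0$, with probability at least $1-e^{-t}$,*
$$\mathcal D\le C\,\frac{d_{\varepsilon/\Gamma}(\lambda^\varepsilon)+t}n.$$
*If $\varepsilon\ge n^{-1/2}$, both bounds hold with $d_\varepsilon(\lambda^\varepsilon)$ in place of $d_{\varepsilon/\Gamma}(\lambda^\varepsilon)$.*

**COROLLARY 1.** *Let $\varepsilon\ge n^{-1/2}$ and $t>0$. With probability at least $1-e^{-t}$, the bound (1.4) holds and, simultaneously for all $J$ and $L$,*
$$\Big(\sqrt{\hat\lambda^\varepsilon(J^c)}-\sqrt{\lambda^\varepsilon(J^c)}\Big)^2\le C\Big[\frac{\dim L+t}{n\varepsilon}+\frac{\lambda^\varepsilon(J^c)+\sum_{j\in J}\lambda_j^\varepsilon\|P_{L^\perp}h_j\|^2}{n\varepsilon^2}\Big].$$

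This implies all three inequalities of Theorem 2 in Koltchinskii (2009). With $L=\operatorname{span}\{h_j:j\in J\}$, it also implies Theorem 1 of that paper.

As an illustration, let $\Pi$ be uniform on $[0,1]$, $N=n$, $h_j=\mathbf 1_{[0,j/N]}$ and $\varepsilon\asymp\sqrt{\log N/n}$. Take $J=\{1,\dots,N\}$, and let $L$ consist of the functions that are constant on each of $k$ equal intervals. Then $\|P_{L^\perp}h_j\|^2\le1/(4k)$. After optimizing over $k$ and ignoring logarithms, (1.3) gives the rate $n^{-2/3}$, while (1.4) gives $n^{-3/4}$.

The next result shows that a factor exponential in $1/(n\varepsilon^2)$ is needed in Theorem 1.

**PROPOSITION 1.** *Let $\ell(y,u)=(y-u)^2/2$, $T=\{-1,1\}$ and $4/n\le\varepsilon\le1/(5\sqrt n)$. There are a distribution and a dictionary for which*
$$\varepsilon\, d_\varepsilon(\lambda^\varepsilon)\le\sum_j\lambda_j^\varepsilon\|h_j\|^2\le\exp\Big\{-\frac1{16n\varepsilon^2}\Big\}\qquad\text{and}\qquad\mathbb P\Big\{\mathcal D\ge\frac1{192\,n\varepsilon}\Big\}\ge1-\frac1n.$$

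In this example $n\mathcal D/(d_\varepsilon(\lambda^\varepsilon)+1)\to\infty$ in probability as $n\varepsilon^2\to0$, and (1.4) fails with $L=\{0\}$.

### 2.3. The exact size of the random error

Write $\varphi:=\varphi_{\lambda^\varepsilon}$, $\Sigma:=\Sigma_{\lambda^\varepsilon}$, $\ell_0':=\ell'\bullet f_{\lambda^\varepsilon}$ and $\ell_0'':=\ell''\bullet f_{\lambda^\varepsilon}$. Define
$$A:=P(\ell_0''\varphi\varphi^\top),\qquad V:=\operatorname{Cov}_P(\ell_0'\varphi),\qquad G:=(A+\varepsilon)^{-1},$$
$$\xi:=(P-P_n)(\ell_0'\varphi),\qquad\theta:=G\xi.$$
The random vector $\theta$ has mean zero and covariance $GVG/n$.

**THEOREM 2.** *Assume (2.2), and let $n^{-1/2}\le\varepsilon\le1$. Put $d:=d_\varepsilon(\lambda^\varepsilon)$ and $\omega:=(n\varepsilon^2)^{-1/3}$. Then*
$$\mathbb E\big\|f_{\hat\lambda^\varepsilon}-f_{\lambda^\varepsilon}-\langle\theta,\varphi\rangle\big\|^2\le C\omega\,\frac dn,\tag{2.4}$$
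$$\Big|n\,\mathbb E\|f_{\hat\lambda^\varepsilon}-f_{\lambda^\varepsilon}\|^2-\operatorname{tr}(\Sigma GVG)\Big|\le C\sqrt\omega\,d,\tag{2.5}$$
$$\varepsilon\,\Big|n\,\mathbb EK(\hat\lambda^\varepsilon,\lambda^\varepsilon)-\operatorname{tr}(GVG)\Big|\le C\sqrt\omega\,d.\tag{2.6}$$

**COROLLARY 2.** *Suppose in addition that $\operatorname{Var}(\ell_0'(X,Y)\mid X)\ge\sigma_0^2>0$ almost surely, and let $\mathcal T:=\operatorname{tr}((\Sigma+\varepsilon)GVG)$. Then*
$$\frac{\sigma_0^2}{\beta^2}\,d\le\mathcal T\le Cd\qquad\text{and}\qquad|n\,\mathbb E\mathcal D-\mathcal T|\le\frac{C}{\sigma_0^2\,(n\varepsilon^2)^{1/6}}\,\mathcal T.$$

Hence $\mathbb E\mathcal D\asymp d/n$ for *every* dictionary and design distribution, once $n\varepsilon^2$ exceeds a constant depending only on $\tau,\beta,\sigma_0$. For the loss $(y-u)^2/2$, the noise condition reads $\operatorname{Var}(Y|X)\ge\sigma_0^2$, and $\mathcal T=\operatorname{tr}(V(\Sigma+\varepsilon)^{-1})$.

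When $N$ and $\varepsilon$ are fixed and $n\to\infty$, the matrix $GVG$ is the classical sandwich covariance of an M-estimator. Theorem 2 says that the same formula holds uniformly in the dictionary whenever $n\varepsilon^2$ is large. We do not claim that the exponent $1/6$ is optimal.

### 2.4. Alignment and oracle inequalities

For $\lambda\in\Lambda$ and $B>0$, let $\alpha_B(\lambda)$ be the smallest $\alpha\ge0$ such that
$$\sum_{j\in\operatorname{supp}\lambda}(\lambda_j-\lambda'_j)\log(B\lambda_j)\le\alpha\,\|f_\lambda-f_{\lambda'}\|\qquad\text{for all }\lambda'\in\Lambda,$$
and let $\alpha_B(\lambda):=\infty$ if there is no such $\alpha$. For $B=eN^2$, this is the alignment coefficient of Koltchinskii (2009), in the form in which it is used in the proof of Theorem 4 there.

**THEOREM 3.** *Let $\varepsilon,B,t>0$ and $\lambda\in\Lambda$, and let $\Gamma$ be as in Theorem 1. With probability at least $1-e^{-t}$,*
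$$\mathcal E(f_{\hat\lambda^\varepsilon})+\varepsilon K(\lambda|\hat\lambda^\varepsilon)\le\mathcal E(f_\lambda)+\frac{\varepsilon^2\alpha_B^2(\lambda)}\tau+C\Big[\frac{d_{\varepsilon/\Gamma}(\lambda)+t}n+\frac{\Gamma\varepsilon N}B\Big].$$

Take $B=eN^2$ and $\varepsilon\ge n^{-1/2}$, and apply (2.3). This gives Corollary 1 of Koltchinskii (2009) with $\mathcal E(f_\lambda)$ in place of $4\mathcal E(f_\lambda)$ and without the term involving $U(L)$.

For sparse oracles it pays to take $\varepsilon$ below $n^{-1/2}$. Let $\kappa(J)$ be the largest constant such that $\|f_v\|^2\ge\kappa(J)\sum_{j\in J}v_j^2$ whenever $\sum_jv_j=0$ and $v_j\ge0$ for all $j\notin J$.

**COROLLARY 3.** *Let $\varepsilon=(n\log(Nn))^{-1/2}$, and let $\lambda\in\Lambda$ have support $J$ of cardinality $k$. With probability at least $1-e^{-t}$,*
$$\mathcal E(f_{\hat\lambda^\varepsilon})\le\mathcal E(f_\lambda)+C\Big[\frac{k\log(Nn)}{\kappa(J)\,n}+\frac{k+t}n\Big].$$

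For comparison, take an orthonormal dictionary and an oracle that is uniform on $k\le N/2$ atoms. The alignment term in Corollary 1 of Koltchinskii (2009) is then at least of order $k\log^3N/n$ for every $\varepsilon$ allowed there. Inequalities like Corollary 3, with leading constant one, are known for related estimators [Koltchinskii and Xia (2015), Dalalyan and Sebbar (2018)]. As in the first of these papers, the constant one comes from comparing the estimator directly with the oracle in the first-order condition.

### 2.5. Density estimation and infinite dictionaries

Consider two variants of the problem.

(a) The observations $X_i$ have law $P=\Pi$, with a density bounded by $M\ge1$ with respect to a measure $\mu$. The $h_j$ are $\mu$-densities bounded by 1. The empirical and true risks in (1.1) and (1.2) are replaced by $\|f_\lambda\|_{L_2(\mu)}^2-2P_nf_\lambda$ and $\|f_\lambda\|^2_{L_2(\mu)}-2Pf_\lambda$. The error $\mathcal D$ is defined with the norm of $L_2(\mu)$.

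(b) The dictionary is a jointly measurable family $h_z:S\to[-1,1]$, indexed by a countably generated probability space $(\Theta,\mathcal F,\pi)$. We set $f_\lambda=\int h_z\,\lambda(dz)$ and minimize over all probability measures $\lambda$, with the penalty $\varepsilon K(\lambda|\pi)$. The effective dimension is computed from the operator $\int(h_z-f_\lambda)\otimes(h_z-f_\lambda)\,\lambda(dz)$.

**THEOREM 4.** *Theorem 1 holds in setting* (a), *with constants depending only on $M$, and in setting* (b), *with constants depending only on $\tau$ and $\beta$.*

In setting (b), no covering number or other complexity assumption is imposed on the dictionary.

## 3. Proofs

We abbreviate $\hat\lambda:=\hat\lambda^\varepsilon$. Given a reference point $\nu\in\Lambda$, we write
$$g_\lambda:=f_\lambda-f_\nu,\qquad\hat g:=g_{\hat\lambda},\qquad\psi_\lambda:=(\ell'\bullet f_\lambda)\,g_\lambda.$$
Since $u\log u$ has derivative $-\infty$ at zero, all coordinates of $\lambda^\varepsilon$ and $\hat\lambda$ are positive. Therefore, for every $v\in\mathbb R^N$ with $\sum_jv_j=0$,
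$$P(\ell'\bullet f_{\lambda^\varepsilon})f_v+\varepsilon\sum_jv_j\log\lambda_j^\varepsilon=0,\tag{3.1}$$
$$P_n(\ell'\bullet f_{\hat\lambda})f_v+\varepsilon\sum_jv_j\log\hat\lambda_j=0.\tag{3.2}$$

**PROOF OF THEOREM 1.** Let $\nu=\lambda^\varepsilon$. Taking $v=\hat\lambda-\nu$ in (3.1) and (3.2) gives
$$\varepsilon K(\hat\lambda,\nu)=P(\ell'\bullet f_\nu)\hat g-P_n(\ell'\bullet f_{\hat\lambda})\hat g.\tag{3.3}$$
Since $\ell''\ge\tau$, it follows that
$$\tau P\hat g^2+\varepsilon K(\hat\lambda,\nu)\le(P-P_n)\psi_{\hat\lambda}.\tag{3.4}$$
The right-hand side is controlled by the following lemma, which is proved below. We state it for a general reference point, as needed for Theorem 3.

**LEMMA 1.** *Let $\nu\in\Lambda$ have support $J$, and let $\bar\nu\in(0,\infty)^N$ agree with $\nu$ on $J$. Let $\Psi(x,y,v)$ be measurable, vanish at $v=0$, and be $a$-Lipschitz in $v$ on the interval $|f_\nu(x)+v|\le1$. Put $\Psi_\lambda(x,y):=\Psi(x,y,g_\lambda(x))$ and*
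$$Q(\lambda):=Pg_\lambda^2+\varepsilon K(\lambda|\bar\nu),\qquad Z:=\sup_{\lambda\in\Lambda}\big[(P-P_n)\Psi_\lambda-Q(\lambda)\big]\ge0,$$
$$\Gamma:=\exp\Big\{\frac{8(a+2)^2}{n\varepsilon^2}\Big\},\qquad m:=\frac{d_{\varepsilon/\Gamma}(\nu)}n+\Gamma\varepsilon\,\bar\nu(J^c).$$
*Then, with $C$ depending only on $a$, and for all $t>0$,*
$$\mathbb EZ\le Cm,\qquad\mathbb EZ^2\le Cm\Big(m+\frac1n\Big),\qquad\mathbb P\Big\{Z>C\Big(m+\frac tn\Big)\Big\}\le e^{-t}.$$

Except in density estimation, we always use the lemma with $a:=13\beta/\tau$. This fixes $D:=8(a+2)^2$.

Take $\bar\nu=\nu$, and set
$$W:=(P+P_n)\hat g^2+\varepsilon K(\hat\lambda,\nu)\ge\mathcal D.$$
By (3.4) and $\tau\le1$,
$$W+Q(\hat\lambda)\le3P\hat g^2+2\varepsilon K(\hat\lambda,\nu)-(P-P_n)\hat g^2\le(P-P_n)\Big(\frac3\tau\psi_{\hat\lambda}-\hat g^2\Big).$$
Hence
$$W\le Z\qquad\text{for }\ \Psi(x,y,v)=\frac3\tau\,\ell'(y,f_\nu(x)+v)\,v-v^2.\tag{3.5}$$
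On the relevant interval $|v|\le2$, so the map $v\mapsto\ell'(y,f_\nu(x)+v)v$ is $3\beta$-Lipschitz and $\Psi$ is $a$-Lipschitz. Lemma 1 now gives both bounds. If $n\varepsilon^2\ge1$, then $d_{\varepsilon/\Gamma}\le e^Dd_\varepsilon$, which gives the last assertion. □

**PROOF OF LEMMA 1.** The function $\tilde\Psi:=\Psi-v^2/2$ is $(a+2)$-Lipschitz in $v$. Define
$$\gamma_\lambda:=\tfrac14(P+P_n)g_\lambda^2,\qquad\rho_\lambda:=(P-P_n)\tilde\Psi_\lambda-\gamma_\lambda-\varepsilon K(\lambda|\bar\nu).$$
Then $Z=\sup_\lambda(\rho_\lambda-\gamma_\lambda)$. Since $\rho_\nu=0$,
$$Z\le Z^*:=\sup_{\lambda\in\Lambda,\ 0\le s\le1}(s\rho_\lambda-s^2\gamma_\lambda)\le\sup_\lambda\rho_\lambda.$$
We prove the three bounds for $Z^*$.

*Expectation.* Let $\sigma=(\sigma_1,\dots,\sigma_n)$ be independent random signs, and put $R_nF:=n^{-1}\sum_i\sigma_iF(X_i,Y_i)$. By Jensen's inequality, $\mathbb E\sup_\lambda\rho_\lambda$ can only increase if $P$ is replaced by the empirical measure $P_n'$ of an independent sample. Exchanging corresponding points of the two samples leaves $P_n+P_n'$ unchanged. Making these exchanges according to $\sigma$ and splitting the supremum into two halves, we obtain
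$$\mathbb EZ^*\le\mathbb E\sup_\lambda\big[2R_n\tilde\Psi_\lambda-\tfrac12P_ng_\lambda^2-\varepsilon K(\lambda|\bar\nu)\big].$$
We use the contraction inequality in the form given by Meir and Zhang (2003). If the functions $\phi_i$ are $b$-Lipschitz, then for any functions $c$ and $t_i$ of $\lambda$,
$$\mathbb E_\sigma\sup_\lambda\Big[c(\lambda)+\sum_i\sigma_i\phi_i(t_i(\lambda))\Big]\le\mathbb E_\sigma\sup_\lambda\Big[c(\lambda)+b\sum_i\sigma_it_i(\lambda)\Big].$$
With $b:=2(a+2)$, this yields
$$\mathbb EZ^*\le\mathbb E\sup_\lambda\big[b\langle\sigma,g_\lambda\rangle_n-\tfrac12\|g_\lambda\|_n^2-\varepsilon K(\lambda|\bar\nu)\big].\tag{3.6}$$
Here functions are identified with their vectors of values at $X_1,\dots,X_n$, and $\langle u,v\rangle_n:=n^{-1}\sum_iu_iv_i$.

Condition on the sample, and put $\bar h_j:=h_j-f_\nu$ and $\eta:=\varepsilon/\Gamma$. Let $s_1,\dots,s_n$ be the eigenvalues of $\sum_j\nu_j\bar h_j\otimes\bar h_j$ on $(\mathbb R^n,\langle\cdot,\cdot\rangle_n)$. Let $E$ be the span of the eigenvectors with $s_k\ge\eta$. Define
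$$z_j:=b\langle\sigma,P_{E^\perp}\bar h_j\rangle_n,\qquad v_j:=\|P_{E^\perp}\bar h_j\|_n^2\le4.$$
Note that $\sum_j\nu_jv_j=\sum_{k:\,s_k<\eta}s_k$.

Since $g_\lambda=\sum_j\lambda_j\bar h_j$, the expression in brackets in (3.6) equals
$$\Big[b\langle P_E\sigma,g_\lambda\rangle_n-\tfrac12\|g_\lambda\|_n^2\Big]+\Big[\sum_j\lambda_jz_j-\varepsilon K(\lambda|\bar\nu)\Big].$$
The first part is at most $b^2\|P_E\sigma\|_n^2/2$, which has conditional mean $b^2\dim E/(2n)$. By Jensen's inequality, the second part is at most
$$\varepsilon\log\sum_j\bar\nu_je^{z_j/\varepsilon}\le\varepsilon\sum_{j\in J}\nu_j\big(e^{z_j/\varepsilon}-1\big)+\varepsilon\sum_{j\notin J}\bar\nu_je^{z_j/\varepsilon}.$$
Now $\mathbb E_\sigma e^{z_j/\varepsilon}\le\exp\{b^2v_j/(2n\varepsilon^2)\}\le\Gamma$. Since $e^x-1\le xe^x$, we also have $\mathbb E_\sigma e^{z_j/\varepsilon}-1\le\Gamma b^2v_j/(2n\varepsilon^2)$. So the conditional mean of the supremum in (3.6) is at most
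$$\frac{b^2}{2n}\Big(\dim E+\frac1\eta\sum_j\nu_jv_j\Big)+\Gamma\varepsilon\bar\nu(J^c)\le\frac{b^2}n\sum_k\frac{s_k}{s_k+\eta}+\Gamma\varepsilon\bar\nu(J^c).$$
The last sum equals $\operatorname{tr}(\hat\Sigma(\hat\Sigma+\eta)^{-1})$, where $\hat\Sigma:=P_n\varphi_\nu\varphi_\nu^\top$. This is a concave function of $\hat\Sigma$, and $\mathbb E\hat\Sigma=\Sigma_\nu$. Its expectation is therefore at most $d_\eta(\nu)$, which proves $\mathbb EZ^*\le b^2m$.

*Concentration.* Let $(\lambda,s)$ attain the supremum in $Z^*$. If $s>0$, optimality in $s$ gives $\rho_\lambda\ge2s\gamma_\lambda$. Hence $s^2\gamma_\lambda\le Z^*$ in all cases.

The $i$th observation enters $s\rho_\lambda-s^2\gamma_\lambda$ through the term
$$-\frac sn\tilde\Psi_\lambda(X_i,Y_i)-\frac{s+s^2}{4n}g_\lambda^2(X_i),$$
whose absolute value is at most $(a+3)s|g_\lambda(X_i)|/n$. Let $Z_i^*$ be the value of $Z^*$ after this observation is replaced by an independent copy, and let $\mathbb E'$ denote expectation over the copies. Bounding $Z_i^*$ from below by its objective at the same $(\lambda,s)$, we get
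$$\mathcal V:=\sum_i\mathbb E'(Z^*-Z_i^*)_+^2\le\frac{2(a+3)^2s^2}n(P_n+P)g_\lambda^2\le cZ^*,\qquad c:=\frac{8(a+3)^2}n.$$
The Efron–Stein inequality gives $\operatorname{Var}Z^*\le\mathbb E\mathcal V\le c\,\mathbb EZ^*$, which proves the second bound. By Theorem 5 of Boucheron, Lugosi and Massart (2003), a function of independent variables with $\mathcal V\le cZ^*$ satisfies
$$\mathbb P\{Z^*>\mathbb EZ^*+x\}\le\exp\Big\{-\frac{x^2}{4c\,\mathbb EZ^*+2cx}\Big\},\qquad x>0.$$
Taking $x=\mathbb EZ^*+6ct$ proves the third bound. □

**PROOF OF COROLLARY 1.** The bound (1.4) follows from Theorem 1, (2.3) and $\|P_{L^\perp}h_j\|\le1$. The triangle inequality and the estimate $(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$ give
$$\Big(\sqrt{\hat\lambda(J^c)}-\sqrt{\lambda^\varepsilon(J^c)}\Big)^2\le\sum_j\Big(\sqrt{\hat\lambda_j}-\sqrt{\lambda_j^\varepsilon}\Big)^2\le\frac{\mathcal D}{4\varepsilon}.$$
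The second claim now follows from (1.4). □

**PROOF OF PROPOSITION 1.** Let $X$ be uniform on a set of $n^3$ points, and let $Y$ be an independent random sign. Put $\gamma:=\exp\{1/(16n\varepsilon^2)\}\ge4$ and $p:=1/\lceil\gamma\rceil$. The dictionary consists of all $2^{n^3}$ functions with values $\pm1$, together with enough copies of the zero function that the sign functions form a fraction $p$ of it. (The copies can be made distinct on an added $\Pi$-null set.)

The uniform vector minimizes both the true risk and the penalty, so it equals $\lambda^\varepsilon$. Thus $\sum_j\lambda_j^\varepsilon\|h_j\|^2=p\le1/\gamma$, and (2.3) with $L=\{0\}$ gives the first claim.

With probability at least $1-1/n$, the points $X_i$ are distinct. We work on this event. Put $a_i:=(Y_i-f_{\hat\lambda}(X_i))/(n\varepsilon)$, so that $|a_i|\le1/2$. By (3.2), $\hat\lambda_j$ is proportional to $\exp\{\sum_ia_ih_j(X_i)\}$. If $\hat p$ is the total $\hat\lambda$-mass of the sign functions, then
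$$\frac{\hat p}{1-\hat p}=c\,\frac p{1-p},\quad\text{where }c:=\prod_i\cosh a_i,\qquad\text{and}\qquad f_{\hat\lambda}(X_i)=\hat p\tanh a_i.$$
The last identity gives $|f_{\hat\lambda}(X_i)|\le1/2$, and hence $|a_i|\ge1/(2n\varepsilon)$. Since $\log\cosh x\ge x^2/4$ for $|x|\le1$, we get $c\ge\gamma$. Consequently $\hat p\ge\gamma p/(1+\gamma p)\ge1/3$, while $p\le1/4$. By the log-sum inequality,
$$K(\hat\lambda,\lambda^\varepsilon)\ge(\hat p-p)\log\frac{\hat p(1-p)}{p(1-\hat p)}\ge\frac{\log\gamma}{12}=\frac1{192\,n\varepsilon^2}.\qquad\square$$

**PROOF OF THEOREM 2.** Let $\nu=\bar\nu=\lambda^\varepsilon$ and $H:=A+\varepsilon=G^{-1}$. We write $|u|$ for the Euclidean norm, and $|u|_F^2:=\langle Fu,u\rangle$ for a matrix $F\succeq0$. By (2.1),
$$\tau\Sigma\preceq A\preceq\beta\Sigma,\qquad V\preceq\beta^2\Sigma,\qquad\tau(\Sigma+\varepsilon)\preceq H\preceq\beta(\Sigma+\varepsilon).\tag{3.7}$$
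Consequently,
$$\operatorname{tr}(AG)\le Cd,\qquad q:=\mathbb E|\theta|_H^2=\frac{\operatorname{tr}(VG)}n\le\frac{Cd}n.\tag{3.8}$$
If $\omega$ is bounded below by a positive constant, then (2.4)–(2.6) follow from Theorem 1, (3.7) and (3.8). We may therefore assume that $\omega$ is smaller than a suitable constant depending on $\tau$ and $\beta$.

For $\lambda\in\Lambda$, put $u_\lambda:=((\lambda_j-\nu_j)/\sqrt{\nu_j})_j$, so that $g_\lambda=\langle u_\lambda,\varphi\rangle$. Let $\hat u:=u_{\hat\lambda}$. The unit vector $\sqrt\nu:=(\sqrt{\nu_j})_j$ is orthogonal to every $\varphi(x)$. Hence it is an eigenvector of $H$, and it is orthogonal to $\xi$ and to $\theta$. Write
$$\xi=\frac1n\sum_i\zeta_i,\qquad\zeta_i:=P(\ell_0'\varphi)-\ell_0'(X_i,Y_i)\varphi(X_i).$$
For $I\subset\{1,\dots,N\}$, let $G_I$ be the matrix whose $I\times I$ block is the inverse of the $I\times I$ block of $H$ and whose other entries are zero.

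We want to show that $\hat u$ behaves like $\theta$. The difficulty is that, for large $N$, some ratios $\theta_j/\sqrt{\nu_j}$ can be large, so $\theta$ need not correspond to a point of $\Lambda$. Truncating coordinates does not give the required control of $|\cdot|_H$. Part (ii) of the next lemma, which is proved below, provides a substitute.

**LEMMA 2.** (i) *For all $I$ and $j$,*
$$\mathbb E(G_I\zeta_1)_j^2\le Cn\omega^3\nu_j,\qquad|(G_I\zeta_1)_j|\le Cn\omega^3\sqrt{\nu_j}.$$

(ii) *There is a random vector $u$, a function of the sample, such that*
$$\langle u,\sqrt\nu\rangle=0,\qquad|u_j|\le C\omega\sqrt{\nu_j}\ \text{ for all }j,\qquad\mathbb E|u-\theta|_H^2\le C\omega\,\frac dn.$$

We compare the objective in (1.1) with the functions
$$\Phi_s(\lambda):=s\langle\xi,u_\lambda\rangle-\tfrac12|u_\lambda|_A^2-\varepsilon K(\lambda|\nu),\qquad0\le s\le2.$$

*Step 1: an upper bound on $\Phi_s$.* Let $\vartheta_j:=\theta_j/\sqrt{\nu_j}$. We have $\xi=A\theta+\varepsilon\theta$ and $\langle\theta,u_\lambda\rangle=\sum_j\lambda_j\vartheta_j$. Hence, for every $\lambda\in\Lambda$,
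$$\begin{aligned}\Phi_s(\lambda)+\tfrac12|u_\lambda-s\theta|_A^2&=\frac{s^2}2|\theta|_A^2+\varepsilon\Big[s\sum_j\lambda_j\vartheta_j-K(\lambda|\nu)\Big]\\&\le\frac{s^2}2|\theta|_A^2+\varepsilon\sum_j\nu_j\big(e^{s\vartheta_j}-1\big).\end{aligned}$$
Apply Lemma 2(i) with $I=\{1,\dots,N\}$. It shows that $\vartheta_j$ is a sum of independent centered variables bounded by $C\omega$, and that $\mathbb E\vartheta_j^2\le C\omega$. Using $e^x\le1+x+\frac12x^2e^{|x|}$ for each summand, we get
$$\mathbb Ee^{s\vartheta_j}\le\exp\Big\{\frac{s^2}2e^{C\omega}\,\mathbb E\vartheta_j^2\Big\}\le1+\frac{s^2}2(1+C\omega)\,\mathbb E\vartheta_j^2.$$
Since $\sum_j\nu_j\vartheta_j^2=|\theta|^2$, it follows from (3.8) that
$$\mathbb E\Phi_s(\hat\lambda)+\tfrac12\mathbb E|\hat u-s\theta|_A^2\le\frac{s^2}2q+C\omega\frac dn.\tag{3.9}$$

*Step 2: a near maximizer of $\Phi_1$.* Take $u$ from Lemma 2(ii), and set $\tilde\lambda_j:=\nu_j+\sqrt{\nu_j}\,u_j$. Since $\omega$ is small, $|u_j|\le\sqrt{\nu_j}/2$. Thus $\tilde\lambda\in\Lambda$ and $u_{\tilde\lambda}=u$.

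For $|x|\le1/2$ we have $(1+x)\log(1+x)-x\le x^2/2+|x|^3$. Therefore $K(\tilde\lambda|\nu)\le(\frac12+C\omega)|u|^2$, and
$$\Phi_1(\tilde\lambda)\ge\langle\xi,u\rangle-\big(\tfrac12+C\omega\big)|u|_H^2=\tfrac12|\theta|_H^2-\tfrac12|u-\theta|_H^2-C\omega|u|_H^2.$$
Lemma 2(ii) and (3.8) give $\mathbb E|u|_H^2\le Cd/n$. With $Q$ as in Lemma 1, we conclude that
$$\mathbb E\Phi_1(\tilde\lambda)\ge\frac q2-C\omega\frac dn,\qquad\mathbb EQ(\tilde\lambda)\le\frac{Cd}n,\qquad\|g_{\tilde\lambda}\|_\infty\le\sum_j|\tilde\lambda_j-\nu_j|\le C\omega.\tag{3.10}$$

*Step 3: remainder terms.* Define
$$\Delta(\lambda):=\beta\|g_\lambda\|_\infty P_ng_\lambda^2+\big|(P_n-P)(\ell_0''g_\lambda^2)\big|.$$
We claim that
$$\mathbb E\Delta(\tilde\lambda)+\mathbb E\Delta(\hat\lambda)\le C\omega\,\frac dn.\tag{3.11}$$
Fix $r>0$, and apply Lemma 1 to the three functions $\Psi=-v^2$ and $\Psi=\pm\ell_0''\min(v^2,r^2)/r$. All three are $a$-Lipschitz, whatever the value of $r$. So the sum $Z_r$ of the three suprema satisfies $\mathbb EZ_r\le Cd/n$. If $\|g_\lambda\|_\infty\le r$, then
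$$P_ng_\lambda^2\le2Q(\lambda)+Z_r,\qquad\big|(P_n-P)(\ell_0''g_\lambda^2)\big|\le r\,(Q(\lambda)+Z_r),$$
and hence
$$\Delta(\lambda)\le Cr\,(Q(\lambda)+Z_r).\tag{3.12}$$
Taking $r=C\omega$ and using (3.10) proves the claim for $\tilde\lambda$.

For $\hat\lambda$, recall the variable $W\ge Q(\hat\lambda)$ from (3.5). By Lemma 1 and the bound $d+1\le2/\varepsilon$,
$$\mathbb EW\le\frac{Cd}n,\qquad\mathbb EW^2\le\frac{Cd(d+1)}{n^2}\le\frac{Cd}{n^2\varepsilon}.$$
On the event $\|\hat g\|_\infty\le\omega$, we use (3.12) with $r=\omega$. On its complement, we use $\Delta(\hat\lambda)\le3\beta W$. Pinsker's inequality gives $\|\hat g\|_\infty^2\le K(\hat\lambda,\nu)\le W/\varepsilon$, so
$$\mathbb E\,\Delta(\hat\lambda)\mathbf 1\{\|\hat g\|_\infty>\omega\}\le\frac{3\beta\,\mathbb EW^2}{\varepsilon\omega^2}\le\frac{C}{n\varepsilon^2\omega^2}\cdot\frac dn=C\omega\frac dn.$$
This proves (3.11).

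*Step 4: conclusion.* Let $F_n$ be the objective in (1.1). By (3.1),
$$F_n(\nu)-F_n(\lambda)=\langle\xi,u_\lambda\rangle-P_n\big(\ell\bullet f_\lambda-\ell\bullet f_\nu-\ell_0'g_\lambda\big)-\varepsilon K(\lambda|\nu).$$
Since $|u_\lambda|_A^2=P(\ell_0''g_\lambda^2)$, Taylor's formula and (2.2) show that this differs from $\Phi_1(\lambda)$ by at most $\Delta(\lambda)$. As $F_n(\hat\lambda)\le F_n(\tilde\lambda)$, the bounds (3.10) and (3.11) give
$$\mathbb E\Phi_1(\hat\lambda)\ge\frac q2-C\omega\frac dn.\tag{3.13}$$
Comparing this with (3.9) at $s=1$, we find $\mathbb E|\hat u-\theta|_A^2\le C\omega d/n$. Since $\tau\Sigma\preceq A$, this proves (2.4). By the Cauchy–Schwarz inequality and (3.8), it also gives
$$\big|\mathbb E|\hat u|_F^2-\mathbb E|\theta|_F^2\big|\le C\sqrt\omega\,\frac dn\qquad\text{for }F=\Sigma\text{ and }F=A.\tag{3.14}$$
The case $F=\Sigma$ is (2.5).

Next, subtract (3.13) from (3.9) to get
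$$(s-1)\big(\mathbb E\langle\xi,\hat u\rangle-q\big)\le\frac{(s-1)^2}2q+C\omega\frac dn.$$
The choices $s=1\pm\sqrt\omega$ yield $|\mathbb E\langle\xi,\hat u\rangle-q|\le C\sqrt\omega\,d/n$. By (3.3),
$$\varepsilon K(\hat\lambda,\nu)=\langle\xi,\hat u\rangle-P_n\big(\ell'\bullet f_{\hat\lambda}-\ell_0'\big)\hat g.$$
By (2.2), the subtracted term differs from $|\hat u|_A^2$ by at most $\Delta(\hat\lambda)$. In view of (3.11) and (3.14), $\varepsilon\,\mathbb EK(\hat\lambda,\nu)$ is therefore within $C\sqrt\omega\,d/n$ of
$$q-\mathbb E|\theta|_A^2=\varepsilon\,\mathbb E|\theta|^2=\frac\varepsilon n\operatorname{tr}(GVG).$$
This is (2.6). □

**PROOF OF LEMMA 2.** (i) Both bounds are trivial for $j\notin I$, so let $j\in I$. Let $A_I$ be the $I\times I$ block of $A$, and put $r:=(A_I+\varepsilon)^{-1}e_j\in\mathbb R^I\subset\mathbb R^N$. Then $(G_I\zeta_1)_j=\langle r,\zeta_1\rangle$. Since $|\varphi_j|\le2\sqrt{\nu_j}$, we have $A_{jj}\le4\beta\nu_j$.

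By (3.7) and the inequality $x/(x+\varepsilon)^2\le x/\varepsilon^2$, applied to the spectrum of $A_I$,
$$\mathbb E\langle r,\zeta_1\rangle^2=|r|_V^2\le C|r|_A^2\le\frac{CA_{jj}}{\varepsilon^2}\le\frac{C\nu_j}{\varepsilon^2}.$$
This is the first bound, because $\varepsilon^{-2}=n\omega^3$.

For the second bound, write $\varepsilon r=e_j-A_I(A_I+\varepsilon)^{-1}e_j$. The inequality $x^2/(x+\varepsilon)^2\le x/(4\varepsilon)$ gives $|A_I(A_I+\varepsilon)^{-1}e_j|^2\le\beta\nu_j/\varepsilon$. Since $|\varphi(x)|\le1$ and $\varepsilon\le1$,
$$|\langle r,\zeta_1\rangle|\le2\beta\sup_x|\langle r,\varphi(x)\rangle|\le\frac{2\beta}\varepsilon\Big(2+\sqrt{\beta/\varepsilon}\Big)\sqrt{\nu_j}\le\frac{C\sqrt{\nu_j}}{\varepsilon^2}.$$

(ii) Define a martingale by $u^{(0)}:=0$ and
$$I_i:=\big\{j:|u_j^{(i)}|<\omega\sqrt{\nu_j}\big\},\qquad u^{(i)}:=u^{(i-1)}+\frac1nG_{I_{i-1}}\zeta_i.$$
A coordinate stops moving once it leaves $I_i$. By (i), it follows that $|u_j^{(n)}|\le C\omega\sqrt{\nu_j}$. Part (i) also gives $\mathbb E(u_j^{(i)})^2\le C\omega^3\nu_j$, so Chebyshev's inequality yields
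$$\mathbb P\{j\notin I_i\}\le C\omega\qquad\text{for all }i\le n\text{ and all }j.\tag{3.15}$$

We now estimate the cost of freezing. Since $G_IHG_I=G_I$, we have
$$(G-G_I)H(G-G_I)=G-G_I.$$
In particular, $G_I\preceq G$. Put $p_j:=(AG)_{jj}=1-\varepsilon G_{jj}\ge0$. Then
$$\operatorname{tr}(AG_I)=\sum_{j\in I}\big(1-\varepsilon(G_I)_{jj}\big)\ge\sum_{j\in I}p_j.$$
Since $V\preceq CA$ and $G-G_I\succeq0$, this gives
$$\operatorname{tr}\big(V(G-G_I)\big)\le C\operatorname{tr}\big(A(G-G_I)\big)\le C\sum_{j\notin I}p_j.$$

The vector $\theta-u^{(n)}=n^{-1}\sum_i(G-G_{I_{i-1}})\zeta_i$ is a sum of martingale differences, and $\zeta_i$ is independent of $I_{i-1}$ and has covariance $V$. Hence, by (3.15) and (3.8),
$$\mathbb E|\theta-u^{(n)}|_H^2=\frac1{n^2}\sum_{i=1}^n\mathbb E\operatorname{tr}\big(V(G-G_{I_{i-1}})\big)\le\frac{C\omega}n\sum_jp_j\le C\omega\frac dn.$$

Finally, let $u:=u^{(n)}-\langle u^{(n)},\sqrt\nu\rangle\sqrt\nu$. Since $|\langle u^{(n)},\sqrt\nu\rangle|\le C\omega$, the coordinate bounds persist. Since $\sqrt\nu$ is an eigenvector of $H$ orthogonal to $\theta$, we have $|u-\theta|_H\le|u^{(n)}-\theta|_H$. □

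**PROOF OF COROLLARY 2.** Conditioning on $X$ shows that $V\succeq\sigma_0^2\Sigma$. By (3.7),
$$\mathcal T\ge\frac1\beta\operatorname{tr}(HGVG)=\frac1\beta\operatorname{tr}(VG)\ge\frac{\sigma_0^2}{\beta^2}\,d.$$
Similarly, $\mathcal T\le\tau^{-1}\operatorname{tr}(VG)\le Cd$. It remains to add (2.5) and (2.6). □

**PROOF OF THEOREM 3.** Let the reference point $\nu$ be the oracle, and let $J$ be its support. We may assume that $\alpha_B(\nu)<\infty$. Set $\bar\nu_j:=\nu_j$ for $j\in J$ and $\bar\nu_j:=1/B$ otherwise. Strong convexity of the loss gives
$$P\psi_{\hat\lambda}\ge\mathcal E(f_{\hat\lambda})-\mathcal E(f_\nu)+\frac\tau2\|\hat g\|^2.$$
Together with (3.2) for $v=\hat\lambda-\nu$, this implies
$$\mathcal E(f_{\hat\lambda})-\mathcal E(f_\nu)+\frac\tau2\|\hat g\|^2+\varepsilon\sum_j(\hat\lambda_j-\nu_j)\log\hat\lambda_j\le(P-P_n)\psi_{\hat\lambda}.$$
Since $\sum_j(\hat\lambda_j-\nu_j)=0$, and $\log(B\bar\nu_j)=0$ outside $J$,
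$$\begin{aligned}\sum_j(\hat\lambda_j-\nu_j)\log\hat\lambda_j&=K(\hat\lambda|\bar\nu)+K(\nu|\hat\lambda)+\sum_{j\in J}(\hat\lambda_j-\nu_j)\log(B\nu_j)\\&\ge K(\hat\lambda|\bar\nu)+K(\nu|\hat\lambda)-\alpha_B(\nu)\|\hat g\|.\end{aligned}$$
Let $Z$ be the supremum in Lemma 1 for $\Psi_\lambda=4\psi_\lambda/\tau$; the Lipschitz constant is $12\beta/\tau\le a$. Then
$$(P-P_n)\psi_{\hat\lambda}\le\frac\tau4\big(\|\hat g\|^2+\varepsilon K(\hat\lambda|\bar\nu)+Z\big).$$
By Jensen's inequality, $K(\hat\lambda|\bar\nu)\ge-\log\sum_j\bar\nu_j\ge-N/B$. Combining these bounds gives
$$\mathcal E(f_{\hat\lambda})-\mathcal E(f_\nu)+\varepsilon K(\nu|\hat\lambda)\le\varepsilon\alpha_B(\nu)\|\hat g\|-\frac\tau4\|\hat g\|^2+\frac{\varepsilon N}B+Z.$$
The first two terms on the right sum to at most $\varepsilon^2\alpha_B^2(\nu)/\tau$. Lemma 1, with $\bar\nu(J^c)\le N/B$, completes the proof. □

**PROOF OF COROLLARY 3.** Here $\Gamma=(Nn)^D$. Take $B:=(Nn)^{D+1}$, so that $\Gamma\varepsilon N/B=\varepsilon/n\le C/n$. Define $\lambda'\in\Lambda$ by $\lambda_j':=(1-1/n)\lambda_j+1/(nk)$ for $j\in J$ and $\lambda_j':=0$ otherwise. Then $\mathcal E(f_{\lambda'})\le\mathcal E(f_\lambda)+2\beta/n$ and $d_{\varepsilon/\Gamma}(\lambda')\le k$.

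For $j\in J$ we have $0\le\log(B\lambda_j')\le\log B$. The Cauchy–Schwarz inequality and the definition of $\kappa(J)$ therefore give
$$\varepsilon^2\alpha_B^2(\lambda')\le\frac{\varepsilon^2k\log^2B}{\kappa(J)}=(D+1)^2\,\frac{k\log(Nn)}{\kappa(J)\,n}.$$
Now apply Theorem 3 to $\lambda'$. □

**PROOF OF THEOREM 4.** Let $\nu=\bar\nu=\lambda^\varepsilon$.

(a) The first-order conditions give
$$W':=2\|\hat g\|_{L_2(\mu)}^2+\varepsilon K(\hat\lambda,\nu)=2(P_n-P)\hat g.$$
Since the density is bounded by $M\ge1$, we have $Q(\hat\lambda)\le MW'$. Hence
$$\mathcal D\le MW'\le2MW'-Q(\hat\lambda)=(P-P_n)(-4M\hat g)-Q(\hat\lambda).$$
Apply Lemma 1 with $\Psi=-4Mv$ and $a=4M$.

(b) Both minimizers exist, because the risks are convex and continuous on the set of densities in $L_1(\pi)$, and the sublevel sets of $K(\cdot|\pi)$ are weakly compact. By convexity of the penalty, each minimizer also minimizes the sum of the penalty and the linearization of its risk. By the Gibbs variational principle, $d\hat\lambda/d\pi$ is then proportional to $\exp\{-\varepsilon^{-1}P_n(\ell'\bullet f_{\hat\lambda})h_z\}$, and similarly for $\nu$. Both log-densities are bounded, so (3.3)–(3.5) remain valid. It suffices to extend Lemma 1, with the supremum taken over all $\lambda$ such that $K(\lambda|\nu)<\infty$.

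Let $\mathcal F_1\subset\mathcal F_2\subset\cdots$ be finite $\sigma$-algebras generating $\mathcal F$. Let $Z_k$ be the supremum restricted to those $\lambda$ for which $d\lambda/d\nu$ is $\mathcal F_k$-measurable. This is the supremum of Lemma 1 for a finite dictionary, namely the $\nu$-averages of $h_z$ over the atoms of $\mathcal F_k$ of positive measure. Averaging can only decrease the covariance operator, and hence the effective dimension. So every $Z_k$ satisfies the bounds of Lemma 1 with $m=d_{\varepsilon/\Gamma}(\nu)/n$.

Given $\lambda$, let $\lambda_k$ have density $\mathbb E_\nu(d\lambda/d\nu\mid\mathcal F_k)$ with respect to $\nu$. Then $K(\lambda_k|\nu)\le K(\lambda|\nu)$, and $f_{\lambda_k}\to f_\lambda$ uniformly, by martingale convergence in $L_1(\nu)$. Therefore $Z_k\uparrow Z$, and the bounds pass to the limit. □
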